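\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\bbD{\mathbb D}
\def\bbP{\mathbb P}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\sF{\mathsf F}
\def\ba{\mathbf a}
\def\eps{\varepsilon}
\def\lc{\lesssim}

\begin{document}

\title[Maximal functions for rough multipliers]
{On maximal functions for rough multipliers\\ and the universality of the
trigonometric system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite orthonormal system can be reproduced by trigonometric
polynomials with disjoint spectra, up to a common unimodular factor, a measure
preserving change of variable and an arbitrarily small error. We deduce that
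the supremum of the weak type $(2,2)$ norms of
$\sup_i|\cF^{-1}[m_i\widehat f]|$ over all rearrangements of the frequency
space equals the Schur multiplier norm of $(m_i(\xi))$. This identifies the
condition which replaces smoothness in the $L^2$ case of the maximal theorem of
Grafakos, Honz\'\i k and Seeger. We also deduce that every operator of Fourier
type $2$ factors through a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded function $m$ on $\R^d$, write $T_mf=\cF^{-1}[m\widehat f]$,
where $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. We are concerned
with $L^2$ estimates for the maximal function of $N$ multipliers,
\begin{equation}\label{maxN}
\sup_{1\le i\le N}|T_{m_i}f|,
\end{equation}
and for the maximal function generated by dilations,
\begin{equation}\label{maxdil}
\cM_mf=\sup_{t>0}|T_{m(t\cdot)}f|.
\end{equation}
The weak type norm of such an operator $\cM$ is the supremum of
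$\lambda|\{\cM f>\lambda\}|^{1/2}$ over $\lambda>0$ and Schwartz functions
with $\|f\|_2=1$.

Under uniform Mikhlin-H\"ormander conditions, Grafakos, Honz\'\i k and Seeger
\cite{GHS} proved that \eqref{maxN} has $L^p$ norm $O(\sqrt{\log(N+1)})$,
which is optimal by \cite{CGHS}, and they derived bounds for \eqref{maxdil}.
Their hypotheses involve at least $d/2$ derivatives. Problem 2 in \cite{GHS}
asks how much of this smoothness is needed when $p=2$.

There is a classical $L^2$ argument which uses no smoothness. For a finite
matrix $a=(a_{ij})$ let $\|a\|_S$ be its Schur multiplier norm, that is, the
largest operator norm of $(a_{ij}U_{ij})$ as $U$ ranges over the contractions.
By a theorem of Grothendieck (see \cite[Theorem 5.1]{Pi2}), $\|a\|_S$ is the
minimum of $\max_i|u_i|\max_j|v_j|$ over all Hilbert space factorizations
$a_{ij}=\langle v_j,u_i\rangle$. Since
$|\sum_ja_{ij}f_j|\le|u_i|\,|\sum_jf_jv_j|$ pointwise, orthogonal functions
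$f_j$ satisfy
\begin{equation}\label{CS}
\Big\|\sup_i\Big|\sum_ja_{ij}f_j\Big|\Big\|_2
\le\|a\|_S\Big(\sum_j\|f_j\|_2^2\Big)^{1/2}.
\end{equation}
This covers the Menshov-Rademacher inequality and the usual arguments by
Sobolev embedding in the parameter. For arbitrary orthogonal functions
\eqref{CS} is sharp, {\it cf.} \cite{KP}, \cite{Be}.

In multiplier problems, however, the $f_j$ have disjoint spectra. They stay
orthogonal when translated independently, and one could hope to profit from
this. For triangular matrices, for example, $\|a\|_S\approx\log N$. The strong
type norm can be this large for characters, as shown by Karagulyan \cite{Ka1}
and, in the Walsh case, by Lewko \cite{Le}; but the published lower bounds for
the weak type norm are of order $\sqrt{\log N}$ (\cite{Bo}, \cite{Ka1}). Our
main result says that disjointness of spectra gives nothing beyond
orthogonality.

\begin{thm}\label{Thm1}
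Let $\varphi_1,\dots,\varphi_M$ be orthonormal in $L^2[0,1]$ and let
$\eps>0$. Then there are trigonometric polynomials $p_1,\dots,p_M$ with
pairwise disjoint spectra and $\|p_j\|_2=1$, a measure preserving map
$\pi:\T\to[0,1]$, and a function $g$ with $|g|=1$, so that
$$\|p_j-g\cdot(\varphi_j\circ\pi)\|_{L^2(\T)}<\eps,\qquad j=1,\dots,M.$$
The same holds with Walsh polynomials in place of trigonometric polynomials.
\end{thm}

The factor $g$ disappears when one takes the modulus of a linear combination,
so it is invisible to maximal functions. A classical theorem of Olevskii
\cite{Ol} reproduces the Haar system inside every complete orthonormal system.
Theorem \ref{Thm1} puts the trigonometric system at the opposite extreme. It
fails for Haar polynomials, whose maximal partial sums obey a
$\sqrt{\log N}$ bound \cite{Ka2}.

To state the consequence for \eqref{maxN}, let $\Omega\subset\R^d$ be open and
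let $m=(m_1,\dots,m_N)$ be bounded and measurable. Define
$$\|m\|_{S(\Omega)}=\sup_a\|a\|_S,$$
where $a$ ranges over the finite matrices whose columns lie in the essential
range of $m$ on $\Omega$. A {\it rearrangement} of $\Omega$ is a measure
preserving map of $\R^d$, invertible modulo null sets, which is the identity
outside $\Omega$.

\begin{thm}\label{Thm2}
Suppose that $m_1,\dots,m_N$ vanish outside $\Omega$. Then
\begin{equation}\label{upper}
\big\|\sup_i|T_{m_i}f|\big\|_2\le\|m\|_{S(\Omega)}\|f\|_2.
\end{equation}
The supremum, over all rearrangements $\tau$ of $\Omega$, of the weak type
norm of $f\mapsto\sup_i|T_{m_i\circ\tau}f|$ is equal to $\|m\|_{S(\Omega)}$.
\end{thm}

For instance, by the asymptotics for triangular truncation in \cite{ACN}, the
best weak type constant for the Fourier projections to $N$ nested sets is
$(\pi^{-1}+o(1))\log N$. Unlike the examples in \cite{Bo}, \cite{Ka1},
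\cite{Le}, ours come with no useful bound on the number of frequencies.

Combining Theorem \ref{Thm2} with the method of \cite{GHS} we get

\begin{corollary}\label{cor}
Let $\Omega_k=\{2^k<|\xi|<2^{k+1}\}$ and
$B=\sup_{k\in\Z}\|m\|_{S(\Omega_k)}$. Then
\begin{equation}\label{sqrtlog}
\big\|\sup_{1\le i\le N}|T_{m_i}f|\big\|_2\le C_dB\sqrt{\log(N+1)}\,\|f\|_2.
\end{equation}
Conversely, if the weak type norm of \eqref{maxN} is at most $A$ after every
rearrangement of any one of the $\Omega_k$, then $B\le A$.
\end{corollary}

\noindent{\it Remark.} A uniform localized $L^2_\alpha$ condition with
$\alpha>d/2$ bounds $B$, since point evaluations are bounded functionals on
$L^2_\alpha$. Thus \eqref{sqrtlog} contains the $L^2$ estimate of \cite{GHS}
for such multipliers, and the logarithm cannot be removed. The converse shows
that a bound for $B$ is the weakest hypothesis which is stable under
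rearrangement of the annuli. In this sense the corollary answers the problem
quoted above. Sobolev conditions with $\alpha<d/2$ are of no help at all; see
the remark in \S\ref{dilations}.

\medskip

We turn to dilations. A {\it distance function} is a positive continuous
function $\rho$ on $\R^d\setminus\{0\}$ which is homogeneous of degree one. If
$h(t)=\int t^{is}d\mu(s)$ for a finite complex measure $\mu$, let $\|h\|_*$ be
the total variation of $\mu$; otherwise let $\|h\|_*=\infty$. The sufficiency
of $\|h\|_*<\infty$ in the next theorem is the Mellin transform argument of
Cowling and Mauceri \cite{CM}. The necessity is new.

\begin{thm}\label{Thm3}
Let $d\ge2$ and let $h$ be bounded and continuous on $(0,\infty)$.

(i) The supremum over all distance functions $\rho$ of the $L^2$ norm of
$\cM_{h\circ\rho}$ equals $\|h\|_*$, and so does the supremum of the weak type
norms.

(ii) If $h$ has compact support in $(0,\infty)$ and $\|h\|_*=\infty$, then
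there is a distance function $\rho$ for which $\cM_{h\circ\rho}$ is not of
weak type $(2,2)$.
\end{thm}

Our last application concerns Plancherel's theorem. Kwapie\'n \cite{Kw} proved
that it holds for $X$-valued functions, up to a constant, only if the Banach
space $X$ is isomorphic to a Hilbert space. An operator $u:X\to Y$ between
complex Banach spaces has {\it Fourier type $2$} if
\begin{equation}\label{type}
\|u\widehat F\|_{L^2(\R;Y)}\le C\|F\|_{L^2(\R;X)}
\end{equation}
for all $F$ in the algebraic tensor product $L^2(\R)\otimes X$. Whether such
operators factor through a Hilbert space is a question recorded as open in
\cite{Hi}; see \cite{PW} for the background. Let $\gamma_2(u)$ be the infimum
of $\|v\|\|w\|$ over the factorizations $u=vw$ through a Hilbert space.

\begin{thm}\label{Thm4}
An operator $u$ has Fourier type $2$ if and only if it factors through a
Hilbert space. The best constant in \eqref{type} is $\gamma_2(u)$.
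\end{thm}

In \S\ref{model} we treat the Walsh case by stopping a random walk on the
unitary group. The idea of moving a function to a fresh variable at the price
of a random unitary, and repeating this until the outcome is favorable, is
borrowed from measurement based quantum computation (\cite{RB}, \cite{Ni}, see
also \cite{Va}). Two lemmas used there are proved in \S\ref{lemmas}. Theorems
\ref{Thm1}, \ref{Thm2}, \ref{Thm4} and Corollary \ref{cor} are derived in
\S\ref{proofs}, and Theorem \ref{Thm3} in \S\ref{dilations}. We end with some
questions in \S\ref{open}.

\section{The dyadic model case}\label{model}

Let $\F$ be the field with $q=2^k$ elements and let
$e(t)=(-1)^{\operatorname{tr}t}$. Finite sets will carry the uniform
probability measure. The characters of $\F^n$ are the functions
$x\mapsto e(\xi\cdot x)$, $\xi\in\F^n$. As a group $\F^n$ is $\Z_2^{kn}$, so
these are Walsh functions.

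For finite sets $X$, $X'$ we call $J:L^2(X)\to L^2(X')$ a {\it lifting} if
$$J\psi=g\cdot(\psi\circ\pi),$$
where $|g|=1$ and $\pi:X'\to X$ is measure preserving. Liftings are
isometries, and a composition of liftings is a lifting.

\begin{prop}\label{P1}
Let $\{\varphi_j\}_{j\in\F}$ be an orthonormal basis of $L^2(\F)$ and let
$0<\delta<1$. Then there are an integer $n$, a lifting
$J:L^2(\F)\to L^2(\F^n)$ and pairwise disjoint sets $\Lambda_j\subset\F^n$ so
that
$$\sum_{\xi\in\Lambda_j}|\widehat{J\varphi_j}(\xi)|^2\ge(1-\delta)^3,
\qquad j\in\F.$$
\end{prop}

We need some notation. On $L^2(\F)$ consider the unitary operators
$$\sF\psi(z)=q^{-1/2}\sum_{y\in\F}e(zy)\psi(y),\qquad
Z^a\psi(y)=e(ay)\psi(y),\quad a\in\F,$$
and the group $\cD$ of multiplications by unimodular functions. If $G=\F^n$
and $u\in L^2(G\times\F)$, expand
$$u(x,y)=\sum_{\xi\in G}e(\xi\cdot x)u_\xi(y),\qquad u_\xi\in L^2(\F).$$

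To see the idea, lift $\psi(y)$ to $e(zy)\psi(y)$. The coefficient at
frequency $a$ in $y$ is $q^{-1/2}\sF Z^a\psi$, a function of the new variable
$z$. Iterating, we apply to $\psi$ a random product of unitaries, the
randomness being supplied by the frequencies. We would like to wait until this
product nearly maps the $\varphi_j$ to point masses, and then to record the
value of the current variable as a frequency. The difficulty is that a lifting
acts in physical space, whereas the stopping time is a function of the
frequency. The following lemma overcomes this.

\begin{lem}\label{switch}
Let $G=\F^n$, $S\subset G$ and $D\in\cD$. Then there are $G'=\F^{n'}$, a
lifting $L:L^2(G\times\F)\to L^2(G'\times\F)$, pairwise disjoint sets
$\Gamma(\xi,a)\subset G'$ indexed by $\xi\in G$, $a\in\F$, and constants
$c_\gamma$ with
\begin{equation}\label{weights}
\sum_{\gamma\in\Gamma(\xi,a)}|c_\gamma|^2=q^{-1},
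\end{equation}
so that for all $u$ and all $\gamma\in\Gamma(\xi,a)$
\begin{alignat}{2}
(Lu)_\gamma&=c_\gamma\,\sF DZ^au_\xi&\qquad&\text{if }\xi\notin S,\label{go}\\
\|(Lu)_\gamma\|_2&=|c_\gamma|\,|u_\xi(a)|&&\text{if }\xi\in S.\label{stop}
\end{alignat}
\end{lem}

We also need the recurrence of the random product. Given
$D_1,D_2,\ldots\in\cD$ and independent uniformly distributed
$a_1,a_2,\ldots\in\F$, set
\begin{equation}\label{walk}
W_0=I,\qquad W_t=\sF D_tZ^{a_t}W_{t-1}.
\end{equation}

\begin{lem}\label{recurrence}
Let $U$ be unitary on $L^2(\F)$ and let $\delta>0$. Then one can choose $T$
and $D_1,\dots,D_T\in\cD$ so that
$$\bbP\big(\|W_t-U\|<\delta\text{ for some }t<T\big)\ge1-\delta.$$
\end{lem}

Both lemmas are proved in \S\ref{lemmas}.

\begin{proof}[Proof of Proposition \ref{P1}]
Let $U$ be the unitary operator with $U\varphi_j=q^{1/2}\mathbf 1_{\{j\}}$. If
$\|W-U\|<\delta$ then
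\begin{equation}\label{near}
q^{-1/2}|(W\varphi_j)(j)|=|\langle W\varphi_j,U\varphi_j\rangle|\ge1-\delta.
\end{equation}
Choose $T$ and $D_1,\dots,D_T$ by Lemma \ref{recurrence}, and let $\sigma$ be
the first time $t$ with $\|W_t-U\|<\delta$. The operator $W_t$ and the events
$\sigma=t$, $\sigma>t$ depend only on the word $\ba=(a_1,\dots,a_t)$.

For $t=0,\dots,T$ we construct a vector space $G_t$ over $\F$ and a lifting
$J_t:L^2(\F)\to L^2(G_t\times\F)$. We also construct subsets $R_t(\ba)$ of
$G_t$, one for each word $\ba\in\F^t$ with $\sigma\ge t$, and subsets
$\Lambda_{t,j}$ of $G_t$, $j\in\F$. All these subsets will be pairwise
disjoint, with the following properties.

(a) There are constants $b_\xi$ with $\sum_{\xi\in R_t(\ba)}|b_\xi|^2=q^{-t}$
such that
$$(J_t\psi)_\xi=b_\xi W_t(\ba)\psi,\qquad\xi\in R_t(\ba),\ \psi\in L^2(\F).$$

(b) For each $j\in\F$,
$$\sum_{\xi\in\Lambda_{t,j}}\|(J_t\varphi_j)_\xi\|_2^2
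\ge(1-\delta)^2\,\bbP(\sigma<t).$$

For $t=0$ take $G_0=\F$ and $J_0\psi(x,y)=\psi(y)$. Assign the set $\{0\}$ to
the empty word and let the $\Lambda_{0,j}$ be empty.

Suppose that stage $t<T$ is complete. Let $S$ be the union of the sets
$R_t(\ba)$ with $\sigma=t$. Apply Lemma \ref{switch} to $G_t$, $S$ and
$D_{t+1}$, and put $G_{t+1}=G'$, $J_{t+1}=LJ_t$. For words $\ba\in\F^t$ with
$\sigma>t$, and for $a,j\in\F$, define
\begin{align*}
R_{t+1}(\ba,a)&=\bigcup_{\xi\in R_t(\ba)}\Gamma(\xi,a),\\
\Lambda_{t+1,j}&=\bigcup_{\xi\in\Lambda_{t,j}}\bigcup_{a\in\F}\Gamma(\xi,a)
\ \cup\ \bigcup_{\xi\in S}\Gamma(\xi,j).
\end{align*}
These sets are pairwise disjoint. Property (a) at time $t+1$ follows from
\eqref{weights}, \eqref{go} and \eqref{walk}, with $b_\gamma=c_\gamma b_\xi$.

To check (b), note that $\Lambda_{t,j}$ does not meet $S$. By \eqref{weights},
\eqref{go} and unitarity, the first part of $\Lambda_{t+1,j}$ contributes
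exactly the sum in (b) at time $t$. By \eqref{weights}, \eqref{stop}, (a) and
\eqref{near}, the second part contributes
$$\sum_{\ba:\,\sigma=t}\ \sum_{\xi\in R_t(\ba)}
q^{-1}|b_\xi|^2\,|(W_t(\ba)\varphi_j)(j)|^2\ge(1-\delta)^2\,\bbP(\sigma=t).$$
This completes the induction.

Finally take $\F^n=G_T\times\F$, $J=J_T$ and
$\Lambda_j=\Lambda_{T,j}\times\F$. The assertion follows from (b), Parseval's
identity in the last variable, and $\bbP(\sigma<T)\ge1-\delta$.
\end{proof}

\section{Proofs of Lemma \ref{switch} and Lemma \ref{recurrence}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{switch}]
We may assume that $C=G\setminus S$ is not empty. Otherwise, replace $G$ by
$G\times\F$ and $S$ by $S\times\{0\}$, and regard $u$ as independent of the
new coordinate.

We shall write $y$ as a sum of shares $y_\zeta$, $\zeta\in C$, as in additive
secret sharing, and arrange that the frequency $\xi$ discloses all shares with
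$\zeta\ne\xi$. Let $G'=G\times G^C\times\F^C$, with points
$(x,(r_\zeta),(y_\zeta))$, and abbreviate $y=\sum_{\zeta\in C}y_\zeta$. Define
\begin{multline*}
Lu\big(x,(r_\zeta),(y_\zeta),z\big)\\
=e(zy)D(y)\,e\Big(\sum_{\zeta\in C}y_\zeta\,\zeta\cdot r_\zeta\Big)\,
u\Big(x+\sum_{\zeta\in C}y_\zeta r_\zeta,\ y\Big).
\end{multline*}
When all variables except $x$ are fixed, the first argument of $u$ is
uniformly distributed in $G$. The second argument is uniformly distributed in
$\F$ because $C\ne\emptyset$. Hence $L$ is a lifting. Inserting the expansion
of $u$ we find
$$Lu=\sum_{\xi\in G}e(\xi\cdot x)
\prod_{\zeta\in C}e\big(y_\zeta(\xi+\zeta)\cdot r_\zeta\big)\;
e(zy)D(y)u_\xi(y).$$
Therefore, for $\gamma=(\xi,(\rho_\zeta),(\eta_\zeta))\in G'$,
\begin{equation}\label{coeff}
(Lu)_\gamma(z)=q^{-|C|}\sum_{(y_\zeta)}
e\Big(\sum_{\zeta\in C}\eta_\zeta y_\zeta\Big)e(zy)D(y)u_\xi(y),
\end{equation}
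where the outer sum is extended over the solutions of the system
\begin{equation}\label{system}
y_\zeta(\xi+\zeta)=\rho_\zeta,\qquad\zeta\in C.
\end{equation}
As the characteristic is two, $\xi+\zeta=0$ holds only for $\zeta=\xi$.

Suppose first that $\xi\in S$. Then \eqref{system} has at most one solution.
Let $\Gamma(\xi,a)$ consist of those $\gamma$ with first component $\xi$ for
which a solution exists and has $y=a$. There are $q^{|C|-1}$ choices for
$(\rho_\zeta)$ and $q^{|C|}$ for $(\eta_\zeta)$. The sum \eqref{coeff} has a
single term, of modulus $|u_\xi(a)|$ for every $z$. Thus \eqref{stop} and
\eqref{weights} hold with $c_\gamma=q^{-|C|}$.

Now suppose that $\xi\in C$. Let $\Gamma(\xi,a)$ consist of those $\gamma$
with first component $\xi$ for which \eqref{system} is solvable and
$\eta_\xi=a$. There are $q^{|C|-1}$ choices for $(\rho_\zeta)$ and $q^{|C|-1}$
for $(\eta_\zeta)$. The system determines $y_\zeta$ for $\zeta\ne\xi$ and
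leaves $y_\xi$ free. We may therefore use $y$ as the summation variable in
\eqref{coeff}, and then $e(\sum\eta_\zeta y_\zeta)=\pm e(ay)$, with a sign
depending only on $\gamma$. This gives \eqref{go} with
$c_\gamma=\pm q^{1/2-|C|}$, and \eqref{weights} follows. The sets
$\Gamma(\xi,a)$ are disjoint by construction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{recurrence}]
We first show that the semigroup generated by $\sF\cD$ is dense in the unitary
group. Its closure $K$ is a closed subsemigroup of a compact group, hence a
group. It contains $\sF$, and therefore $\cD$ and $\sF\cD\sF^{-1}$. So the
complexified Lie algebra of $K$ contains the diagonal matrix units $E_{ii}$.
It also contains $E=q\,\sF E_{00}\sF^{-1}$, the matrix with all entries equal
to one. For $i\ne j$,
$$[E_{ii},[E_{jj},E]]=-(E_{ij}+E_{ji}),\qquad
[E_{ii},E_{ij}+E_{ji}]=E_{ij}-E_{ji}.$$
Thus it contains all matrices. Since the unitary group is connected, it
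coincides with $K$.

Now choose the $D_t$ at random according to the Haar measure of $\cD$,
independently of each other and of the $a_t$. The steps $\sF D_tZ^{a_t}$ are
then independent and identically distributed, with support $\sF\cD$. Let
$\mathcal O=\{W:\|W-U\|<\delta\}$. For each unitary $W$ some finite product of
elements of $\sF\cD$ maps $W$ into $\mathcal O$. By continuity, the walk
started anywhere in a neighborhood of $W$ enters $\mathcal O$ after this
number of steps with probability bounded below. By compactness there are
$\ell$ and $c>0$ such that, from every starting point, the walk enters
$\mathcal O$ within $\ell$ steps with probability at least $c$.

Hence the probability of avoiding $\mathcal O$ up to time $\nu\ell$ is at most
$(1-c)^\nu$. Take $\nu$ with $(1-c)^\nu\le\delta$ and $T=\nu\ell+1$. By
Fubini's theorem some fixed choice of $D_1,\dots,D_T$ has the required
property.
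\end{proof}

\section{Proofs of Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm4}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Taking dyadic conditional expectations and orthonormalizing, we may assume
that the $\varphi_j$ are constant on the dyadic intervals of length
$1/q=2^{-k}$, for some large $k$. Identify these intervals with the points of
$\F$, complete the system to an orthonormal basis of $L^2(\F)$, and apply
Proposition \ref{P1}. We obtain a lifting $J\psi=g_0\cdot(\psi\circ\pi_0)$ to
a group $\Z_2^s$, and functions $w_j$ on $\Z_2^s$ with disjoint spectra and
$$\|w_j-J\varphi_j\|_2^2\le3\delta.$$

Define $\kappa:\T^s\to\Z_2^s$ by
$\kappa(\theta)=(\lfloor2\theta_1\rfloor,\dots,\lfloor2\theta_s\rfloor)$. For
$\ell\ge1$ let
$$\iota(x)=(x,2^\ell x,\dots,2^{(s-1)\ell}x),\qquad x\in\T.$$
Then $\kappa(\iota(x))$ lists $s$ distinct binary digits of $x$. It is
uniformly distributed, and independent of the fractional part
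$\{2^{s\ell}x\}$. Let $\pi(x)$ be the point with relative position
$\{2^{s\ell}x\}$ in the dyadic interval $\pi_0(\kappa(\iota(x)))$, and let
$g=g_0\circ\kappa\circ\iota$. Then $\pi$ is measure preserving and
\begin{equation}\label{walsh}
\|w_j\circ\kappa\circ\iota-g\cdot(\varphi_j\circ\pi)\|_2^2\le3\delta.
\end{equation}
The functions $w_j\circ\kappa\circ\iota$ are Walsh polynomials with disjoint
spectra. After normalization this proves the Walsh case, if $\delta$ is small.

If $\chi$ is the character of $\Z_2^s$ with index $\xi\in\{0,1\}^s$, then
translation by $1/2$ in the $i$th variable multiplies $\chi\circ\kappa$ by
$(-1)^{\xi_i}$. So the spectrum of $\chi\circ\kappa$ lies in $\xi+2\Z^s$, and
the functions $w_j\circ\kappa$ have disjoint spectra in $\Z^s$. Choose partial
Fourier sums $P_j$ with $\|P_j-w_j\circ\kappa\|_{L^2(\T^s)}<\delta$.

For large $\ell$ the map $(n_i)\mapsto\sum n_i2^{(i-1)\ell}$ is injective on
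the union of the spectra of the $P_j$, so the polynomials $P_j\circ\iota$ have
disjoint spectra. As $\ell\to\infty$ the image of Lebesgue measure under
$\iota$ tends weakly to the Haar measure of $\T^s$. Since
$|P_j-w_j\circ\kappa|^2$ is bounded and continuous almost everywhere, we have
$\|P_j\circ\iota-w_j\circ\kappa\circ\iota\|_2<\delta$ for large $\ell$. In
view of \eqref{walsh} we may take
$p_j=P_j\circ\iota/\|P_j\circ\iota\|_2$.
\end{proof}

The lower bounds for maximal functions all come from the next lemma.

\begin{lem}\label{lower}
Let $a$ be an $N\times M$ matrix, let $0<\eps<1$ and let $I$ be a line segment
in $\R^d$. Then there are $\eta>0$ and pairwise disjoint finite sets
$\Lambda_1,\dots,\Lambda_M\subset I$ with the following property. If
$m_1,\dots,m_N$ are bounded and, for some $r>0$ and all $i,j$,
$$|m_i(\xi)-a_{ij}|\le\eta\quad\text{for almost all $\xi$ with }
\operatorname{dist}(\xi,\Lambda_j)<r,$$
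then the weak type norm of \eqref{maxN} is at least $(1-\eps)\|a\|_S$.
\end{lem}

\begin{proof}
We may assume that $\|a\|_S=1$. Let $\eta>0$ be small and put
$\delta=\eta^2/2$. There are a contraction $U$ and unit vectors $x$, $y$ with
$\sum_{i,j}a_{ij}U_{ij}x_iy_j=1$. We may assume that $x_i\ge0$, and that the
$i$th row of $U$ vanishes if $x_i=0$.

Take disjoint sets $X_i\subset[0,1]$ with $|X_i|=(1-\delta)x_i^2$, empty if
$x_i=0$, and put $\varphi_j=|X_i|^{-1/2}U_{ij}$ on $X_i$. The Gram matrix of
these functions on $\bigcup X_i$ is at most the identity. Hence they can be
defined on the remaining set, of measure $\delta$, so as to become
orthonormal. We have
$$\int_0^1\sup_i\Big|\sum_ja_{ij}y_j\varphi_j\Big|
\ge\sum_i|X_i|^{1/2}\Big|\sum_ja_{ij}U_{ij}y_j\Big|\ge\sqrt{1-\delta}.$$
By Theorem \ref{Thm1} there are normalized polynomials $p_j$ with disjoint
spectra so that
$$\Phi=\sup_i\Big|\sum_ja_{ij}y_jp_j\Big|$$
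satisfies $\int_\T\Phi\ge1-\delta$. But $\int_\T\Phi^2\le1$ by \eqref{CS}, and
so
\begin{equation}\label{flat}
\|\Phi-1\|_{L^2(\T)}\le\sqrt{2\delta}=\eta.
\end{equation}

Choose $\xi_0\in\R^d$ and $\omega\ne0$ so that the sets
$\Lambda_j=\{\xi_0+n\omega:\widehat{p_j}(n)\ne0\}$ lie in $I$. Let $Q$ be the
unit cube, and choose a Schwartz function $\chi$ with $\widehat\chi$ compactly
supported, $\|\chi\|_2=1$ and $\|\chi-\mathbf 1_Q\|_2\le\eta$. Write
$\chi_R=R^{-d/2}\chi(\cdot/R)$. By the Riemann-Lebesgue lemma,
\begin{equation}\label{equi}
\lim_{R\to\infty}\int|\chi_R(z)|^2\Psi(\omega\cdot z)\,dz=\int_\T\Psi,
\qquad\Psi\in C(\T).
\end{equation}
We test on
$$f(z)=\chi_R(z)e^{2\pi i\xi_0\cdot z}\sum_jy_jp_j(\omega\cdot z).$$
For large $R$, $\widehat f$ is a sum of disjointly supported bumps, within
distance $r$ of the points of the $\Lambda_j$. By Plancherel's theorem
$\|f\|_2=1$, and $\sup_i|T_{m_i}f|$ differs from
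$|\chi_R(z)|\Phi(\omega\cdot z)$ by at most $\sqrt N\eta$ in $L^2$. With
\eqref{flat} and \eqref{equi} we get, for large $R$,
$$\big\|\sup_i|T_{m_i}f|-R^{-d/2}\mathbf 1_{RQ}\big\|_2
\le(3+\sqrt N)\eta=:\eta'.$$
By Chebyshev's inequality the maximal function exceeds
$(1-\sqrt{\eta'})R^{-d/2}$ on a set of measure at least $(1-\eta')R^d$. The
lemma follows if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
On $\Omega$, and up to a null set, the vector $m$ is a uniform limit of simple
functions with values in its essential range. Such a simple function has
components $\sum_ja_{ij}\mathbf 1_{E_j}$ with disjoint $E_j$. Applying
\eqref{CS} to $f_j=\cF^{-1}[\mathbf 1_{E_j}\widehat f]$ and passing to the
limit we obtain \eqref{upper}. Rearrangements do not change
$\|m\|_{S(\Omega)}$, so it remains to prove the lower bound.

Let $a$ have columns $a^1,\dots,a^M$ in the essential range. We may assume
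that they are distinct, since repeating a column does not change $\|a\|_S$.
Apply Lemma \ref{lower} with a segment $I\subset\Omega$. Decrease $\eta$ so
that the sets $E_j=\{\xi\in\Omega:|m(\xi)-a^j|<\eta\}$ are disjoint. They have
positive measure.

For small $r$ the $r$-neighborhoods $V_j$ of the $\Lambda_j$ are disjoint
subsets of $\Omega$ with $|V_j|<|E_j|$. Measurable sets of equal measure in
$\R^d$ are isomorphic as measure spaces, so there is a rearrangement $\tau$ of
$\Omega$ which maps each $V_j$ into $E_j$. By Lemma \ref{lower} the weak type
norm for the multipliers $m_i\circ\tau$ is at least $(1-\eps)\|a\|_S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The converse statement follows from the argument just given, which did not use
the values of $m$ outside $\Omega$.

The reduction of \eqref{sqrtlog} to single annuli is contained in the method
of \cite{GHS}, as noted in \cite[\S3.1]{DD}. In $L^2$ there is a short proof.
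Let $p=2+\log N$, and write $\|F\|$ for the norm in $L^2(\R^d;\ell^p_N)$,
which is comparable to $\|\sup_i|F_i|\|_2$. The second derivative of
$\|\cdot\|_{\ell^p}^2$ in a real direction $v$ is at most
$2(p-1)\|v\|_{\ell^p}^2$. Taylor's formula, applied to real and imaginary
parts, therefore gives the standard inequality ({\it cf.} \cite{Pin})
\begin{equation}\label{mtype}
\|F\|^2\lc p\sum_{k\in\Z}\|\bbD_kF\|^2,
\end{equation}
where $\bbD_k$ is the dyadic martingale difference at scale $2^{-k}$.

Let $f_j=\cF^{-1}[\mathbf 1_{\Omega_j}\widehat f]$ and
$F^j=(T_{m_i}f_j)_{i=1}^N$. By \eqref{upper}, $\|F^j\|\lc B\|f_j\|_2$. Take a
Schwartz function $\beta$ with $\widehat\beta(0)=0$ and $\widehat\beta=1$ on
$\Omega_0$, and let $\beta_j=2^{jd}\beta(2^j\cdot)$, so that
$F^j=\beta_j*F^j$. The kernel $K$ of $F\mapsto\bbD_k(\beta_j*F)$ satisfies
$$\sup_y\int|K(x,y)|\,dx\lc1,\qquad\sup_x\int|K(x,y)|\,dy\lc2^{-|j-k|}.$$
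For $j\le k$ the second bound follows from the cancellation of $\bbD_k$. For
$j>k$ it follows from $\int\beta=0$ and the inequality
$\|\mathbf 1_Q-\mathbf 1_{Q+z}\|_1\lc2^k|z||Q|$ for cubes of sidelength
$\approx2^{-k}$. By Schur's test $\|\bbD_kF^j\|\lc2^{-|j-k|/2}B\|f_j\|_2$. We
insert this in \eqref{mtype}, with $F=\sum_jF^j$, and obtain \eqref{sqrtlog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
Plancherel's theorem in Hilbert space gives \eqref{type} with $C=\gamma_2(u)$.
For the converse we use a criterion due to Lindenstrauss-Pe\l czy\'nski and
Kwapie\'n (see \cite[Theorem 2.4]{Pi1}). It states that $\gamma_2(u)\le C$ if
\begin{equation}\label{LP}
\sum_{j=1}^n\Big\|u\sum_{i=1}^nU_{ji}y_i\Big\|^2\le C^2\sum_{i=1}^n\|y_i\|^2
\end{equation}
for all $n$, all unitary matrices $(U_{ji})$ and all $y_1,\dots,y_n\in X$.

Assume \eqref{type}. Let $p_1,\dots,p_n$ be normalized polynomials with
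disjoint spectra and let $x_1,\dots,x_n\in X$. Put $F=\chi_R\sum_jp_jx_j$,
with $\chi_R$ as above and $d=1$. For large $R$ we have
$\|u\widehat F\|^2=\sum_j\|ux_j\|^2$. Letting $R\to\infty$ and using
\eqref{equi},
$$\sum_j\|ux_j\|^2\le C^2\int_\T\Big\|\sum_jp_jx_j\Big\|^2.$$
By Theorem \ref{Thm1} this inequality holds with any orthonormal system
$\varphi_1,\dots,\varphi_n$ in place of the $p_j$. Let
$x_j=\sum_iU_{ji}y_i$, and let $\varphi_j=\sqrt n\,\overline{U_{ji}}$ on
$[\frac{i-1}n,\frac in)$. On this interval $\sum_j\varphi_jx_j=\sqrt n\,y_i$,
and \eqref{LP} follows.
\end{proof}

\section{Maximal functions generated by dilations}\label{dilations}

We prove Theorem \ref{Thm3}. If $h(t)=\int t^{is}d\mu(s)$ then
$$\cM_{h\circ\rho}f\le\int|T_{\rho^{is}}f|\,d|\mu|(s),$$
so the $L^2$ norm is at most $\|h\|_*$.

For the lower bounds let $H(s)=h(e^s)$, and consider the finite matrices
\begin{equation}\label{toeplitz}
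a_{ij}=H(s_i-\sigma_j),\qquad s_i,\sigma_j\in\R.
\end{equation}
We first recall why $\|h\|_*\le A$ if they all satisfy $\|a\|_S\le A$. Let
$\lambda(s)$ be translation by $s$ on $\ell^2(\R)$. A finite sum
$\sum b_k\lambda(s_k)$ has norm $\sup_\tau|\sum b_ke^{is_k\tau}|$, and its
Schur product with $(H(s-\sigma))$ is $\sum b_kH(s_k)\lambda(s_k)$. Operator
norms are determined by finite submatrices, and hence
$$\Big|\sum_kb_kH(s_k)\Big|\le A\sup_{\tau\in\R}\Big|\sum_kb_ke^{is_k\tau}\Big|.$$
By Bochner's criterion \cite[Theorem 1.9.1]{Ru}, a continuous function with
this property is the Fourier transform of a measure of total variation at most
$A$.

To prove (i), fix a matrix \eqref{toeplitz}. Apply Lemma \ref{lower} with a
segment $I$ tangent to the unit sphere. Distinct points of $I$ lie on distinct
rays, so there is a distance function with $\rho=e^{-\sigma_j}$ on
$\Lambda_j$. The multipliers $m_i=h(e^{s_i}\rho)$ are dilates of $h\circ\rho$.
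They are continuous away from the origin and equal $a_{ij}$ on $\Lambda_j$.
Therefore the weak type norm of $\cM_{h\circ\rho}$ is at least
$(1-\eps)\|a\|_S$, and (i) follows.

For (ii), let $H$ be supported in $[-L,L]$. We claim that for every $\nu\ge1$
the matrices \eqref{toeplitz} with all $\sigma_j\in[0,2^{-\nu}]$ have
unbounded Schur norms. Suppose instead that these norms are at most $A$. By
translation the same holds for any interval of length $2^{-\nu}$.

Fix an integer $K>2^{\nu+1}L+1$, and sort the columns of an arbitrary matrix
\eqref{toeplitz} by the residue of $l_j=\lfloor2^\nu\sigma_j\rfloor$ modulo
$K$. If $l_j$ and $l_{j'}$ are distinct and congruent then
$|\sigma_j-\sigma_{j'}|>2L$, so no row has nonzero entries in both columns.
Each residue class thus gives a block diagonal matrix. Its Schur norm is at
most $A$, as one sees by factoring the blocks through orthogonal Hilbert
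spaces. Hence $\|h\|_*\le KA$, a contradiction.

Choose matrices $a^\nu$ as in the claim with $\|a^\nu\|_S\ge\nu$, and disjoint
open caps $\Theta_\nu\subset S^{d-1}$. Let $I_\nu$ be a segment tangent to the
sphere, so short that $\xi/|\xi|\in\Theta_\nu$ and $\log|\xi|\le2^{-\nu}$ on
$I_\nu$. Apply Lemma \ref{lower} to $a^\nu$ and $I_\nu$, with $\eps=1/2$. For
the resulting sets $\Lambda_j$ there is $\kappa_\nu\in C_c(\Theta_\nu)$ with
$|\kappa_\nu|\le2^{1-\nu}$ and
$$\kappa_\nu(\xi/|\xi|)=-\sigma_j-\log|\xi|,\qquad\xi\in\Lambda_j.$$
Then $\rho(\xi)=|\xi|\exp\big(\sum_\nu\kappa_\nu(\xi/|\xi|)\big)$ is a
distance function. As in (i), the weak type norm of $\cM_{h\circ\rho}$ is at
least $\nu/2$ for every $\nu$. \qed

\medskip

\noindent{\it Remark.} The hypothesis of Lemma \ref{lower} can be met by sums
of smooth bumps of radius $2r$, and these have $L^2_\alpha$ norm
$O(r^{d/2-\alpha})$ as $r\to0$. So for $0\le\alpha<d/2$ the constant $\|a\|_S$
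is approached even by smooth multipliers which are supported in one annulus
and have arbitrarily small $L^2_\alpha$ norm.

The same applies to dilations if $d\ge2$. Let $a$ be an $N\times N$ Hadamard
matrix, so that $\|a\|_S=\sqrt N$, and let $I$ be a short segment tangent to
the sphere. Choose distinct $t_1,\dots,t_N\in[1,2]$, and let $m$ have a bump
of height $a_{ij}$ at $t_i\xi$ for each $\xi\in\Lambda_j$. Then $m$ is
supported in a fixed annulus, $|m|\le1$, and $\|m\|_{L^2_\alpha}$ is as small
as we like, while $\cM_m$ has weak type norm at least $\sqrt N/2$.

\section{Open problems}\label{open}

Each application of Lemma \ref{switch} increases the dimension exponentially,
so the degrees in Theorem \ref{Thm1} are enormous.

\medskip

{\it Problem 1.} How large must the degrees of the $p_j$ be, in terms of $M$
and $\eps$, for systems which are constant on $M$ intervals of equal length?

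\medskip

In Corollary \ref{cor} the best constant which is uniform over rearrangements
of the annuli lies between $B$ and $C_dB\sqrt{\log(N+1)}$. The lower end is
attained for multipliers supported in one annulus, and the upper end by the
example in \cite{CGHS}.

\medskip

{\it Problem 2.} Determine this constant, up to a factor depending only on
$d$, for each individual family $m_1,\dots,m_N$.

\medskip

The distance function in Theorem \ref{Thm3} (ii) is merely continuous. Our
method gives no information about a fixed smooth $\rho$, and in particular
none about spherical partial sums.

\medskip

{\it Problem 3.} Under which regularity assumptions on $\rho$ does the
condition $\|h\|_*<\infty$, for compactly supported $h$, cease to be
necessary?

\begin{thebibliography}{99}

\bibitem{ACN} J. R. Angelos, C. C. Cowen and S. K. Narayan, {\it Triangular
truncation and finding the norm of a Hadamard multiplier}, Linear Algebra
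Appl. {\bf170} (1992), 117--135.

\bibitem{Be} G. Bennett, {\it Schur multipliers}, Duke Math. J. {\bf44}
(1977), 603--639.

\bibitem{Bo} S. V. Bochkarev, {\it A majorant of the partial sums for a
rearranged Walsh system}, Dokl. Akad. Nauk SSSR {\bf239} (1978).

\bibitem{CGHS} M. Christ, L. Grafakos, P. Honz\'\i k and A. Seeger,
{\it Maximal functions associated with Fourier multipliers of
Mikhlin-H\"ormander type}, Math. Z. {\bf249} (2005), 223--240.

\bibitem{CM} M. Cowling and G. Mauceri, {\it On maximal functions}, Rend. Sem.
Mat. Fis. Milano {\bf49} (1979), 79--87.

\bibitem{DD} C. Demeter and F. Di Plinio, {\it Logarithmic $L^p$ bounds for
maximal directional singular integrals in the plane}, J. Geom. Anal. {\bf24}
(2014), 375--416.

\bibitem{GHS} L. Grafakos, P. Honz\'\i k and A. Seeger, {\it On maximal
functions for Mikhlin-H\"ormander multipliers}, Adv. Math. {\bf204} (2006),
363--378.

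\bibitem{Hi} A. Hinrichs, {\it Hilbert space factorization and Fourier type of
operators}, Studia Math. {\bf145} (2001), 199--212.

\bibitem{Ka1} G. A. Karagulyan, {\it On Weyl multipliers of the rearranged
trigonometric system}, Sb. Math. {\bf211} (2020), 1704--1736.

\bibitem{Ka2} G. A. Karagulyan, {\it On systems of non-overlapping Haar
polynomials}, Ark. Mat. {\bf58} (2020), 121--131.

\bibitem{Kw} S. Kwapie\'n, {\it Isomorphic characterizations of inner product
spaces by orthogonal series with vector valued coefficients}, Studia Math.
{\bf44} (1972), 583--595.

\bibitem{KP} S. Kwapie\'n and A. Pe\l czy\'nski, {\it The main triangle
projection in matrix spaces and its applications}, Studia Math. {\bf34}
(1970), 43--68.

\bibitem{Le} M. Lewko, {\it On Kolmogorov's rearrangement problem and Garsia's
conjecture}, arXiv:2609.18491.

\bibitem{Ni} M. A. Nielsen, {\it Quantum computation by measurement and
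quantum memory}, Phys. Lett. A {\bf308} (2003), 96--100.

\bibitem{Ol} A. M. Olevskii, {\it Fourier series with respect to general
orthogonal systems}, Springer, 1975.

\bibitem{PW} A. Pietsch and J. Wenzel, {\it Orthonormal systems and Banach
space geometry}, Cambridge Univ. Press, 1998.

\bibitem{Pin} I. Pinelis, {\it Optimum bounds for the distributions of
martingales in Banach spaces}, Ann. Probab. {\bf22} (1994), 1679--1706.

\bibitem{Pi1} G. Pisier, {\it Factorization of linear operators and geometry
of Banach spaces}, CBMS Regional Conf. Ser. 60, Amer. Math. Soc., 1986.

\bibitem{Pi2} G. Pisier, {\it Similarity problems and completely bounded
maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{RB} R. Raussendorf and H. J. Briegel, {\it A one-way quantum
computer}, Phys. Rev. Lett. {\bf86} (2001), 5188--5191.

\bibitem{Ru} W. Rudin, {\it Fourier analysis on groups}, Interscience, 1962.

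\bibitem{Va} L. Vaidman, {\it Instantaneous measurement of nonlocal
variables}, Phys. Rev. Lett. {\bf90} (2003), 010402.

\end{thebibliography}

\end{document}
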